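\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\def\Z{\mathbb Z}
\def\D{\Delta}
\def\G{\Gamma}
\def\z{\mathfrak z}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title[Composition series beyond the complementary series]{A short proof of Tadi\'c's theorem on composition series beyond the ends of complementary series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tadi\'c found the composition series of the product of two twists of a Speh representation of a $p$-adic general linear group. We obtain his theorem from a single induction, which shows at the same time that the subrepresentations form a chain. Unitarity, Hecke algebras and canonical bases are not used. The proof also applies to two Speh representations of different shapes.
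\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field and let $\nu=|\det|_F$. The unitary duals of the groups $GL(r,F)$ are built from Speh representations $u$ and from the complementary series starting at $u\times u$ \cite{T1}. In the family
$$
\mathbf R_k=\nu^{-k/2}u\times\nu^{k/2}u,
$$
the complementary series ends at $k=1$, but further reducibility points can follow. Tadi\'c determined the composition series at all of them \cite{T3}. Our aim is a simpler proof of his result.

We first fix the notation needed to state it. Let $\rho$ be an irreducible cuspidal representation of $GL(p,F)$. We identify $\nu^x\rho$ with $x\in\Z$, so that segments are intervals $[x,y]$ of integers. The Langlands and Zelevinsky classifications attach irreducible representations $L(a)$ and $Z(a)$ to a multisegment $a$. For positive integers $n,m,d,e$ and an integer $k$ put
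$$
\begin{aligned}
a_-&=(\D_1,\dots,\D_n), & \D_i&=[i,\,i+d-1],\\
a_+&=(\G_1,\dots,\G_m), & \G_i&=[k+i,\,k+i+e-1].
\end{aligned}
$$
Then $L(a_-)$ and $L(a_+)$ are essentially Speh representations. Every $\mathbf R_k$ with $k\in\Z$ has the form $L(a_-)\times L(a_+)$ with $m=n$, $e=d$ and a suitable $\rho$. Set
$$
s=n+d-k,\qquad N=\min(n,m),\qquad M=\min(d,e),
$$
$$
J=\{j\in\Z;\ 0\le j\le N,\ 0\le s-j\le M\}.
$$

\begin{definition}
Put $r_0=a_-+a_+$. For $j\in J$, let $r_j$ be obtained from $r_0$ by exchanging the ends of $\D_{n-j+i}$ and $\G_i$ for $1\le i\le j$. Thus this pair is replaced by
\begin{equation}\label{swap}
[n-j+i,\ k+i+e-1]\quad\text{and}\quad[k+i,\ n-j+i+d-1],
\end{equation}
which are its union and its intersection. Empty segments are omitted.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{T3}}]\label{tadic}
Let $m=n$, $e=d$ and $k\ge0$.
\begin{enumerate}
\item $\mathbf R_k$ is a multiplicity one representation, with the same composition factors as $\mathbf R_{-k}$. It has a unique irreducible quotient and a unique irreducible subrepresentation, and the latter is $L(r_0)$.
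\item If $k=0$ or $k\ge n+d$, then $\mathbf R_k\cong L(r_0)$.
\item If $0<k<n+d$, the composition factors of $\mathbf R_k$ are $L(r_0)$ and
$$
L(r_j),\qquad \max(n-k+1,1)\le j\le\min(n-k+d,n).
$$
The irreducible quotient is $L(r_{\min(n-k+d,n)})$.
\end{enumerate}
\end{theorem}

A representation is \emph{uniserial} if its subrepresentations are totally ordered by inclusion. We shall prove the following stronger statement.

\begin{theorem}\label{main}
Suppose that
\begin{equation}\label{hyp}
0\le s\le N+M.
\end{equation}
Then $L(a_-)\times L(a_+)$ is uniserial and has multiplicity one. Its composition factors are the $L(r_j)$, $j\in J$, where $j$ increases from the irreducible subrepresentation to the irreducible quotient.
\end{theorem}

The idea is the following. The highest derivative turns $Z(a_-)\times Z(a_+)$ into the analogous product for $d-1$ and $e-1$. We show that it kills at most one composition factor, and that such a factor is the only irreducible subrepresentation. So each step of an induction on $M$ either leaves the chain of subrepresentations unchanged or adds one term at the bottom.

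The closest earlier work is \cite{T3} itself. We take from it the induction by highest derivatives, the count of ends in the first step of Lemma \ref{key}, and the use of exactness to compare lattices. Three things make the proof shorter.

\begin{itemize}
\item In \cite{T3}, disjoint and overlapping beginnings of $a_-$ and $a_+$ are treated separately, by two inductions each. We observe that the parameter of a killed factor has distinct beginnings and distinct ends in every case. One lemma then replaces the case analysis.
\item Uniseriality is part of our inductive hypothesis. The irreducible subrepresentation and quotient therefore need no separate treatment. In particular, Bernstein's theorem on unitary induction \cite{Be} is not used, and the irreducibility of $u\times u$ is a consequence of the proof.
\item The two classifications are matched for all factors at once, because a permutation of a finite ordered set which moves each element weakly downwards is the identity.
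\end{itemize}

The composition factors can also be extracted from more general results: those of Leclerc on evaluation modules of affine Hecke algebras \cite{Le}, and those of Gurevich \cite{G2} and Gurevich--Reibnegger \cite{GR} on products of two ladder representations. These rest on the identification of irreducible representations with a dual canonical basis. For two ladders, multiplicity one is proved in \cite{G1}, and the uniqueness of the irreducible subrepresentation in \cite{LM2}. We use none of these results. Our tools are the Bernstein--Zelevinsky theory and the Zelevinsky involution, the latter computed only for ladders.

Section \ref{prel} lists the facts that we quote. Section \ref{lemmas} identifies the killed factor, and Section \ref{multi} describes the $r_j$ by overlapping rectangles. The induction is carried out in Section \ref{comp}, in the Zelevinsky classification. Section \ref{langl} passes to the Langlands classification.

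\section{Notation and preliminaries}\label{prel}

Representations are smooth, complex and of finite length. A \emph{constituent} is an irreducible subquotient. Normalized parabolic induction $\times$ makes the sum $R$ of the Grothendieck groups of the groups $GL(r,F)$ into a commutative ring. We regard the cuspidal support $\supp$ as a multiset of integers.

\subsection{Segments and multisegments}
The segment $[x,y]$ has \emph{beginning} $x$ and \emph{end} $y$. It \emph{precedes} $[x',y']$ if $x<x'\le y+1\le y'$. Two segments are \emph{linked} if one precedes the other. The partial order $\le$ on multisegments is generated by the rule that replacing two linked segments by their union and intersection makes a multisegment smaller. We write $\card(b)$ for the number of segments of $b$, and $b^-$ for the result of deleting the end of each segment.

The representation $\nu^x\rho\times\dots\times\nu^y\rho$ has a unique irreducible subrepresentation $\z([x,y])$ and a unique irreducible quotient $\delta([x,y])$. The empty segment gives the unit of $R$.

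\subsection{The two classifications}
We use the following facts from \cite{Z} and \cite{Ro}. List the segments $\Theta_1,\dots,\Theta_t$ of $a$ so that none precedes a later one.
\begin{enumerate}
\item[(C1)] $Z(a)$ is the unique irreducible subrepresentation of $\zeta(a)=\z(\Theta_1)\times\dots\times\z(\Theta_t)$. Each constituent of $\zeta(a)$ is $Z(b)$ for some $b\le a$. The contragredient of $Z(a)$ is $Z(\tilde a)$, where $\tilde a$ arises from $a$ by $\rho\mapsto\tilde\rho$, $x\mapsto-x$.
\item[(C2)] $L(a)$ is the unique irreducible subrepresentation of $\delta(\Theta_t)\times\dots\times\delta(\Theta_1)$, and it occurs there with multiplicity one.
\item[(C3)] $Z(a+a')$ is a constituent of $Z(a)\times Z(a')$. If no segment of $a$ is linked with a segment of $a'$, then this product is irreducible, so its factors commute \cite[8.4, 8.5]{Z}.
\end{enumerate}

\subsection{The Zelevinsky involution}
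The map $Z(a)\mapsto L(a)$ extends to an involutive automorphism of the ring $R$ (\cite{Au}, \cite{SS}; see also \cite{Ro}). Hence (C3) also holds for $L$.

By \cite{MW}, $Z(a)=L(a^t)$, where $a^t$ is computed recursively as follows. Choose a shortest segment $\Theta_1$ of $a$ with the largest end $y$. As long as possible, choose a shortest segment $\Theta_{i+1}$ with end $y-i$ which precedes $\Theta_i$. If this stops at $\Theta_l$, and $a'$ is obtained from $a$ by deleting the ends of $\Theta_1,\dots,\Theta_l$, then $a^t=([y-l+1,y])+(a')^t$.

Only one case of this is needed. A \emph{skew diagram} is a finite, possibly empty, set
$$
S=\bigcup_{i\in I}\{i\}\times[p_i,q_i]\subset\Z^2,
$$
where $I$ is an interval and $p_i\le q_i$ are both weakly increasing in $i$. Label the point $(i,c)$ by $i+c$. The labels in each row ($i$ fixed) and in each column ($c$ fixed) form a segment. This gives multisegments $\row(S)$ and $\col(S)$, and
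\begin{equation}\label{dual}
Z(\row(S))=L(\col(S)).
\end{equation}
This is the duality for ladders of Lapid and M\'inguez \cite{LM1}. To see it, note that the first round of the algorithm on $\row(S)$ selects exactly the rows which meet the last column. It records that column and deletes it, and what remains is again a skew diagram.

\subsection{Derivatives}
For a representation $\pi$ of $GL(r,F)$, the derivative $\pi^{(t)}$ is obtained from the Jacquet module for $GL(r-t,F)\times GL(t,F)$ by taking Whittaker coinvariants in the second factor. We quote from \cite[\S4]{BZ} and \cite[\S3, 8.1, 9.6]{Z}:
\begin{enumerate}
\item[(D1)] The functor $\pi\mapsto\pi^{(t)}$ is exact, and $(\pi_1\times\pi_2)^{(t)}$ has a filtration with quotients $\pi_1^{(i)}\times\pi_2^{(t-i)}$.
\item[(D2)] The non-zero derivatives of $\z([x,y])$ are $\z([x,y])$ and $\z([x,y-1])$. Those of $\delta([x,y])$ are the $\delta([x',y])$ with $x\le x'\le y+1$.
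\item[(D3)] The highest non-zero derivative of $Z(b)$ has order $p\card(b)$ and is $Z(b^-)$.
\end{enumerate}

Let $\pi$ have a single cuspidal support. We say that $\pi$ \emph{can lose} a multiset $E$ if some derivative of $\pi$ has a constituent with support $\supp(\pi)-E$. By exactness, $\pi$ can lose whatever one of its constituents can lose. By (D3), $Z(b)$ can lose the multiset of ends of $b$. If $\pi\ne0$ embeds in some $\tau\times\nu^y\rho$, then $\pi$ can lose $\{y\}$, by Frobenius reciprocity and because $\rho$ is generic.

\section{Two technical lemmas}\label{lemmas}

\subsection{The representations}
From now on we assume \eqref{hyp} and write
$$
\Pi=Z(a_-)\times Z(a_+).
$$
A star denotes the objects attached to the \emph{transposed data}, in which $(n,m)$ and $(d,e)$ are interchanged and $k$ is kept. Thus
$$
a_-^*=([i,i+n-1])_{1\le i\le d},\qquad a_+^*=([k+i,k+i+m-1])_{1\le i\le e}.
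$$
Transposition preserves $s$ and \eqref{hyp}, and $J^*=\{s-j;\ j\in J\}$. For rectangles, \eqref{dual} gives
\begin{equation}\label{rect}
Z(a_\pm)=L(a_\pm^*),\qquad L(a_\pm)=Z(a_\pm^*).
\end{equation}

\subsection{Beginnings and ends of constituents}
Part (1) of the next lemma is deduced in \cite{T3} from the formula for derivatives of ladders in \cite{LM1}. Part (2) is an easy case of the results of Jantzen \cite{J} and M\'inguez \cite{Mi} on Jacquet modules. We prove both directly.

\begin{lemma}\label{ends}
Let $Z(b)$ be a constituent of $\Pi$.
\begin{enumerate}
\item[(1)] The ends of $b$ are those of the first $v$ segments of $a_-$ and the first $w$ segments of $a_+$, for some $v,w\ge0$. In particular $\card(b)\le n+m$.
\item[(2)] A segment of $b$ with end $y\notin\{d,k+e\}$ is preceded by a segment of $b$ with end $y-1$.
\item[$(1')$] The beginnings of $b$ are those of the last $v'$ segments of $a_-$ and the last $w'$ segments of $a_+$, for some $v',w'\ge0$.
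\item[$(2')$] A segment of $b$ with beginning $x\notin\{n,k+m\}$ precedes a segment of $b$ with beginning $x+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Z(a_-)$ can lose $E$. Since $Z(a_-)$ is a constituent of $\prod\z(\D_i)$, (D1) and (D2) give $E\subseteq[d,d+n-1]$. By \eqref{rect} it is also a constituent of $\prod_{i=1}^d\delta([i,i+n-1])$, so $E$ is a sum of initial parts of these $d$ segments. As $E$ has no element below $d$, only the last segment contributes. Hence $E=[d,d+v-1]$ for some $v\ge0$. The same argument applies to $a_+$. By (D1), $\Pi$ can lose only multisets of the form
\begin{equation}\label{lose}
[d,\,d+v-1]+[k+e,\,k+e+w-1],\qquad 0\le v\le n,\quad 0\le w\le m.
\end{equation}
This proves (1).

Let $\Theta$ be a segment of $b$ with end $y$, not preceded by any segment of $b$ with end $y-1$. Then $\Theta$ is not linked with any segment of $b$ ending in $y$ or $y-1$. Arrange the factors of $\zeta(b)$ by decreasing ends, and move $\z(\Theta)$ to the right of all factors with these two ends. We get
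$$
Z(b)\hookrightarrow\tau\times\z(\Theta)\times\tau'\hookrightarrow\tau\times\z(\Theta^-)\times\nu^y\rho\times\tau',
$$
where the segments in $\tau'$ have ends at most $y-2$. By (C3), $\nu^y\rho$ commutes with $\tau'$. So $\Pi$ can lose $\{y\}$, and \eqref{lose} gives $y\in\{d,k+e\}$. This proves (2).

The argument did not use \eqref{hyp}. Applied to the contragredient of $\Pi$, it gives $(1')$ and $(2')$.
\end{proof}

\subsection{The constituent with too few segments}

\begin{lemma}\label{key}
If $Z(b)$ is a constituent of $\Pi$ and $\card(b)<n+m$, then $1\le s\le N$ and $b=r_s$.
\end{lemma}

\begin{proof}
Put $l=n+m-\card(b)\ge1$. By \eqref{hyp}, the largest point of $\supp(\Pi)$ is the end of $\G_m$, and the smallest is the beginning of $\D_1$. Each occurrence of the largest point is an end of $b$, and each occurrence of the smallest is a beginning. Hence $w=m$ and $v'=n$ in Lemma \ref{ends}. So $l\le N$, and compared with $r_0$, the multisegment $b$ lacks exactly the ends of $\D_{n-l+1},\dots,\D_n$ and the beginnings of $\G_1,\dots,\G_l$. The size of the support is $\sum(\text{end}+1)-\sum\text{beginning}$, and it is the same for $b$ and $r_0$. Therefore
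$$
0=\sum_{i=1}^l\big((n-l+i+d)-(k+i)\big)=l(s-l).
$$
Thus $s=l$, and $1\le s\le N$. The inequalities $s\le n$ and $s\le m$ mean that $d\le k$ and $n+d\le k+m$.

The beginnings and the ends of $b$ are now known. They form $B_1\cup B_2$ and $E_1\cup E_2$, where
$$
\begin{aligned}
B_1&=[1,n], & B_2&=[n+d+1,\,k+m],\\
E_1&=[d,\,k-1], & E_2&=[k+e,\,k+e+m-1]
\end{aligned}
$$
($B_2$ and $E_1$ may be empty). There are no repetitions, so $b$ is given by a bijection $f:B_1\cup B_2\to E_1\cup E_2$. By Lemma \ref{ends}\,$(2')$ and $n<k+m$, the map $f$ is increasing on $B_1$. By Lemma \ref{ends}\,(2) and $d<k+e$, the map $f^{-1}$ is increasing on $E_2$.

A segment ending in $E_1$ begins before $k=n+d-s$, hence in $B_1$. Since $E_1$ consists of the smallest ends and $f$ is increasing on $B_1$, the elements of $E_1$ are matched, in order, with the smallest beginnings. The remaining ends form $E_2$, and they too are matched in order. So $f$ is the increasing bijection, that is,
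$$
b=(\D_1,\dots,\D_{n-s},\ \D_{n-s+1}\cup\G_1,\dots,\D_n\cup\G_s,\ \G_{s+1},\dots,\G_m)=r_s.\qedhere
$$
\end{proof}

\section{The multisegments of the composition factors}\label{multi}

The two segments in \eqref{swap} have $d+e-(s-j)$ and $s-j$ elements. For the least $j\in J$ we have $j=0$ or $s-j=M$. In the second case $\D_{n-j+i}$ and $\G_i$ have the same beginning or the same end. So in both cases
\begin{equation}\label{least}
r_{\min J}=r_0.
\end{equation}
For every $j\in J$ the longest segment of $r_j$ has $\max(d,e)$ elements if $j=\min J$, and $d+e-s+j>\max(d,e)$ elements otherwise. Hence the $r_j$, $j\in J$, are pairwise distinct.

For $j\in J$ put $j'=s-j$, and consider the rectangles
$$
X=[1,n]\times[0,d-1],\qquad Y_j=[n-j+1,\,n-j+m]\times[d-j',\,d-j'+e-1].
$$
Their rows are $a_-$ and $a_+$, and their columns are $a_-^*$ and $a_+^*$. The last $j$ rows of $X$ are aligned with the first $j$ rows of $Y_j$, and the last $j'$ columns of $X$ with the first $j'$ columns of $Y_j$. So $U_j=X\cup Y_j$ and the $j\times j'$ rectangle $V_j=X\cap Y_j$ are skew diagrams, and
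\begin{equation}\label{overlay}
r_j=\row(U_j)+\row(V_j),\qquad r^*_{s-j}=\col(U_j)+\col(V_j).
\end{equation}
For example, if $n=m=d=e=k=2$ and $j=1$, the labels of $U_1$ are
$$
\begin{matrix}1&2&\\2&\boxed{3}&4\\&4&5\end{matrix}
$$
with $V_1$ boxed, and $r_1=([1,2],[2,4],[4,5],[3,3])$.

If $s\le N$, then $s\in J$ and $V_s$ is empty. In this case \eqref{dual} and \eqref{overlay} give
\begin{equation}\label{glued}
Z(r_s)=L(a_-^*+a_+^*).
\end{equation}

\section{Composition series and the lattice of subrepresentations}\label{comp}

\begin{proposition}\label{zel}
The representation $\Pi$ is uniserial. Its composition factors are the $Z(r_j)$, $j\in J$, each occurring once, where $j$ decreases from the irreducible subrepresentation to the irreducible quotient.
\end{proposition}

\begin{proof}
We use induction on $M$, allowing $d$ or $e$ to be zero. If $M=0$, one factor of $\Pi$ is the unit of $R$. If $s=0$, no $\D_i$ is linked with any $\G_{i'}$. In both cases $J=\{s\}$ and $\Pi=Z(r_0)=Z(r_s)$, by (C3) and \eqref{least}.

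Let $M\ge1$ and $s\ge1$, and let $h$ be the derivative of order $(n+m)p$. By (D1) and (D3), $h(\Pi)$ is the representation $\Pi$ for the data $(n,m,d-1,e-1,k)$. These data satisfy \eqref{hyp}, their index set is $J\setminus\{s\}$, and their multisegments are the $r_j^-$. By induction, $h(\Pi)$ is uniserial with factors $Z(r_j^-)$, $j\in J\setminus\{s\}$, in the stated order.

Let $Z(b)$ be a constituent of $\Pi$. By (D3), $h$ sends it to $Z(b^-)$ if $\card(b)=n+m$, and to $0$ otherwise. In the first case $b$ has the same ends as $r_0$, by Lemma \ref{ends}\,(1), and so does every $r_j$ with $j\in J\setminus\{s\}$. A multisegment $b$ is determined by $b^-$ and its ends. Hence $b^-=r_j^-$ implies $b=r_j$.

We now define a subrepresentation $\sigma$ of $\Pi$ such that $h(\sigma)=0$ and $h$ kills no constituent of $\Pi/\sigma$. If $s>N$, then $s\notin J$, and by Lemma \ref{key} we can take $\sigma=0$. Suppose $s\le N$, so that $d\le k$. By \eqref{rect} and (C2),
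$$
\Pi=L(a_-^*)\times L(a_+^*)\hookrightarrow\prod_{i=1}^d\delta([i,i+n-1])\times\prod_{i=1}^e\delta([k+i,k+i+m-1]).
$$
The beginnings $1,\dots,d,k+1,\dots,k+e$ on the right are increasing. By (C2) and \eqref{glued}, $\Pi$ has a unique irreducible subrepresentation $\sigma\cong Z(r_s)$, and it occurs with multiplicity one. Since $\card(r_s)=n+m-s$, we have $h(\sigma)=0$. By Lemma \ref{key}, $h$ kills no constituent of $\Pi/\sigma$.

In both cases $h(\Pi/\sigma)\cong h(\Pi)$ is uniserial. Let $W$ and $W'$ be subrepresentations of $\Pi/\sigma$, say with $h(W)\subseteq h(W')$. By exactness $h$ kills $(W+W')/W'$, so this quotient is zero and $W\subseteq W'$. Thus $\Pi/\sigma$ is uniserial, and $h$ carries its composition series to that of $h(\Pi)$. Its factors are therefore the $Z(r_j)$, $j\in J\setminus\{s\}$, in the stated order. This finishes the case $s>N$. If $s\le N$, then $s=\max J$, and every non-zero subrepresentation of $\Pi$ contains $\sigma\cong Z(r_s)$. The proposition follows in this case too.
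\end{proof}

\section{Passage to the Langlands classification}\label{langl}

\subsection{Matching the parameters}
The next argument uses the order on multisegments in both classifications together, in the spirit of \cite{T1} and \cite{Ba}.

\begin{proposition}\label{match}
For $j\in J$ we have $Z(r_j)=L(r^*_{s-j})$, and hence $L(r_j)=Z(r^*_{s-j})$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{zel} to the transposed data, and then apply the involution. This shows that the constituents of $L(a_-^*)\times L(a_+^*)=\Pi$ are the $L(r^*_{s-j})$, $j\in J$, each occurring once. So there is a permutation $\phi$ of $J$ with $L(r^*_{s-j})=Z(r_{\phi(j)})$. By \eqref{overlay}, (C3) and \eqref{dual}, this representation is a constituent of
$$
L(\col(U_j))\times L(\col(V_j))=Z(\row(U_j))\times Z(\row(V_j)),
$$
and therefore of $\zeta(r_j)$. By (C1), $r_{\phi(j)}\le r_j$ for all $j$. Going around a cycle of $\phi$, we see that all these inequalities are equalities. The $r_j$ are distinct, so $\phi$ is the identity.
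\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{rect}, $L(a_-)\times L(a_+)=Z(a_-^*)\times Z(a_+^*)$. Proposition \ref{zel} for the transposed data shows that this representation is uniserial. Its factors, starting from the subrepresentation, are the $Z(r^*_{s-j})$ with $j\in J$ increasing. By Proposition \ref{match} these are the $L(r_j)$, which are pairwise non-isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tadic}]
Since $R$ is commutative, $\mathbf R_k$ and $\mathbf R_{-k}$ have the same composition factors. If $k>n+d$, no $\D_i$ is linked with any $\G_{i'}$, and $\mathbf R_k\cong L(r_0)$ by (C3) for $L$. If $0\le k\le n+d$, then \eqref{hyp} holds and
$$
J=[\max(n-k,0),\ \min(n-k+d,n)].
$$
This interval is a single point exactly when $k=0$ or $k=n+d$. All the assertions now follow from Theorem \ref{main} and \eqref{least}.
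\end{proof}

\subsection{Two arbitrary essentially Speh representations}
By the criterion of \cite{T2}, every reducible product of two essentially Speh representations is, up to the order of its factors, one of the products in Theorem \ref{main} with $0<s<N+M$. The elements of $J$ other than $\min J$ are exactly the $j\in[1,N]$ for which $\D_n$ precedes $\G_j$. Theorem \ref{main} therefore also gives the list of composition factors expected at the end of \cite{T3}, with the restriction on the index there read as $j\le n$. That list is covered by the rules in \cite{G2} and \cite{GR}. Uniseriality was proved in \cite{T3} for $m=n$ and $e=d$; we do not know of an earlier proof for two different shapes.

\end{document}
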